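\documentclass[10pt,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3.3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}

\DeclareMathOperator{\rk}{rk}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title[Bounded Mahler Measure for Exact Overlaps]{A Bounded Mahler Measure Theorem for Exact Overlaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rapaport and Varj\'u asked whether the Mahler measure of $\lambda$ must be bounded when the entropy rate of the system $\lambda y$, $\lambda y+1$, $\lambda y+\tau$ drops by a fixed amount that no curve through $(\lambda,\tau)$ accounts for. We show that it must. The unexplained part of the drop is at most an absolute constant divided by the Mahler measure. We prove an analogous bound for homogeneous systems of any number of maps, uniformly in the translations. The proof assembles the dense parts of the lattices of polynomial relations into a $\Z[x]$-module of bounded height. The remaining relations are controlled by the reverse Minkowski theory of Regev and Stephens-Davidowitz together with the slicing theorem of Klartag and Lehec.
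\end{abstract}

\maketitle

The Garsia entropy of a number $\lambda\in(0,1)$ is
\[
h_\lambda=\lim_{n\to\infty}\frac1n H\Big(\sum_{j<n}\xi_j\lambda^j\Big),
\]
where $\xi_0,\xi_1,\dots$ are independent and uniform on $\{0,1\}$ and $H$ denotes Shannon entropy. It is smaller than $\log 2$ precisely when two different strings of digits give the same sum. Such a coincidence is called an exact overlap. Write $M(\lambda)$ for the Mahler measure of the minimal polynomial of $\lambda$ over $\Z$, and put $M(\lambda)=\infty$ if $\lambda$ is transcendental. The following result comes from work of Breuillard and Varj\'u \cite{BV}. It is one of the main inputs to Varj\'u's proof \cite{V1} that Bernoulli convolutions with transcendental parameter in $(1/2,1)$ have dimension one.

\begin{theorem}\label{thm:BV}
For every $\varepsilon>0$, the Mahler measure is bounded on the set of $\lambda\in(0,1)$ with $h_\lambda\le\log2-\varepsilon$.
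\end{theorem}

With three digits a second parameter appears. Rapaport and Varj\'u \cite{RV} studied the system
\begin{equation}\label{eq:three}
y\mapsto\lambda y,\qquad y\mapsto\lambda y+1,\qquad y\mapsto\lambda y+\tau,
\qquad(\lambda,\tau)\in(0,1)\times\R.
\end{equation}
The digits $\xi_j$ now take the values $0,1,\tau$ according to a probability vector $p$, and $\sum_{j<n}\xi_j\lambda^j$ is a random function of $(\lambda,\tau)$. For a non-empty set $Z$ of parameters, take the entropy of the restriction of this function to $Z$, divide by $n$, and let $n\to\infty$. The limit exists by subadditivity and is denoted $h(Z)$. For a single point we write $h(\lambda,\tau)$.

The literal analogue of Theorem \ref{thm:BV} is false, because an exact overlap now persists along a whole curve. For instance, the entropy drops by a fixed amount everywhere on the line $\tau=\lambda$ (Example \ref{ex:line}). By an \emph{overlap curve} we mean the graph over $(0,1)$, with the poles removed, of a rational function that is a quotient of two polynomials with coefficients in $\{-1,0,1\}$. One may hope that these curves are the only obstruction. This is the content of a question posed in the introduction of \cite{RV} for uniform $p$; see also Varj\'u's survey \cite{V2}.

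\vspace{0.2cm}

\textbf{Question (Rapaport--Varj\'u).} \textit{Given $\varepsilon>0$, is there a number $M$ with the following property? Let $(\lambda,\tau)\in(\varepsilon,1-\varepsilon)\times\R$ and put $b=\min\{\log3,\log\lambda^{-1}\}$. If $h(\lambda,\tau)\le b-\varepsilon$, while $h(\gamma)\ge b-M^{-1}$ for every curve $\gamma$ through $(\lambda,\tau)$, then $M(\lambda)\le M$.}

\vspace{0.2cm}

The curves allowed in \cite{RV} are the vertical lines and the graphs of quotients of power series with coefficients in $\{-1,0,1\}$. They include the overlap curves, which are the only ones we need.

The Question resembles the bounded height theorems of diophantine geometry that began with \cite{BMZ}: a height is to be bounded once certain anomalous subvarieties have been removed. However, $\log M(\lambda)$ is the Weil height of $\lambda$ multiplied by its degree, and the degree is unrestricted. So much more than a bound on the Weil height is required.

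Theorem \ref{thm:BV} has been extended to any fixed set of rational digits in \cite{RV}, and fixed algebraic digits are treated by Feng and Feng \cite{FF}. In the Question, the digit $\tau$ varies with $\lambda$ and may be any element of $\Q(\lambda)$. Conditioning on the positions at which $\tau$ occurs leaves a problem with two digits, but it retains only $\frac23\log2$ of the entropy $\log3$. To our knowledge, the Question has remained open. We answer it in a quantitative form. Let $h^*(\lambda,\tau)$ be the infimum of $H(p)$ and of the numbers $h(\gamma)$, where $\gamma$ runs through the overlap curves containing $(\lambda,\tau)$.

\begin{theorem}\label{thm:three}
There is an absolute constant $C$ such that, for every probability vector $p$ and every $(\lambda,\tau)\in(0,1)\times\R$,
\[
h^*(\lambda,\tau)-\frac{C}{M(\lambda)}\le h(\lambda,\tau)\le h^*(\lambda,\tau).
\]
In particular, the Question has a positive answer with $M=(C+1)/\varepsilon$.
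\end{theorem}

Rapaport and Varj\'u raised the Question because a positive answer completes their approach to the exact overlaps conjecture for \eqref{eq:three} with uniform weights. That conjecture concerns the dimension of self-similar measures (see \cite{Hoc,V2}), and we claim no priority for any statement about dimension. Theorem \ref{thm:three} is a statement about entropy. It holds equally in the range $h(\lambda,\tau)>\log\lambda^{-1}$, which the dimension does not detect.

Our main result covers any number of maps. Let $\xi_0,\xi_1,\dots$ be independent and identically distributed in a finite subset of $\Z^m$ of euclidean diameter at most $D$, where $D>0$. A parameter is now a pair $(\lambda,\tau)\in\C\times\C^m$, and $h(Z)$ is defined as before from the random function $\sum_{j<n}(\xi_j\cdot\tau)\lambda^j$. The digits $0,e_1,\dots,e_m$ give all homogeneous systems of $m+1$ contracting similarities of the line, up to conjugation by a translation.

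A \emph{relation} of $(\lambda,\tau)$ is an element of the $\Z[x]$-module
\[
\Lambda(\lambda,\tau)=\{P\in\Z[x]^m \mid P(\lambda)\cdot\tau=0\}.
\]
Its norm is the euclidean norm of its list of coefficients. The part of the overlap curves is played by the varieties
\[
Z(W)=\{(\lambda,\tau)\in\C\times\C^m \mid W\cap\Z[x]^m\subseteq\Lambda(\lambda,\tau)\},
\]
where $W$ is a $\Q(x)$-linear subspace of $\Q(x)^m$. Since $W\cap\Q[x]^m$ is a direct summand of $\Q[x]^m$, the variety $Z(W)$ is a vector bundle of rank $m-\dim W$ over the entire $\lambda$-line. The height $M(W)$ is the largest Mahler measure of a Pl\"ucker coordinate of $W$, the coordinates being taken coprime in $\Z[x]$.

\begin{theorem}\label{thm:main}
There is an absolute constant $c$ with the following property. Let $(\lambda,\tau)\in\C\times\C^m$ and let $T$ be a real number with $1\le T<M(\lambda)^{1/m}$. Then there is a subspace $W\subseteq\Q(x)^m$, depending only on $\lambda$, $\tau$ and $T$, such that
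\begin{enumerate}
\item[(a)] $(\lambda,\tau)\in Z(W)$ and $M(W)\le T^{\dim W}$;
\item[(b)] for all $n\ge1$ and $r>0$, the relations of $(\lambda,\tau)$ of degree less than $n$ and norm at most $r$ fall into at most $\exp(cr\sqrt{mn}/T)$ classes modulo $W$;
\item[(c)] $0\le h(Z(W))-h(\lambda,\tau)\le c^2mD^2/T^2$.
\end{enumerate}
\end{theorem}

For $m=1$ and $\tau=1$, part (a) forces $W=0$, and we recover Theorem \ref{thm:BV}. The exponent $1/m$ in the range of $T$ cannot be increased (Example \ref{ex:sharp}).

The proof is completed in Section \ref{sec:proof} and has three steps.

First, the relations of degree less than $n$ form a euclidean lattice of rank at most $mn$. We cut its Harder--Narasimhan filtration, in the sense of Stuhler \cite{St} and Grayson \cite{Gr}, at the slope $\log T$. This gives a dense sublattice and a sparse quotient. Multiplication by $x$ is an isometry, and the filtration is functorial. Hence the dense sublattices for the various $n$ combine to a $\Z[x]$-module $F$. The space $W$ is its span.

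Second, we show that the sparse quotient has few short vectors and costs little entropy (Section \ref{sec:lattices}). The reverse Minkowski theorem of Regev and Stephens-Davidowitz \cite{RSD} gives this when $T$ exceeds a multiple of $\log n$. That is not enough here, since $T$ is fixed and $n\to\infty$. We use instead their bound for the covering radius of a stable lattice in terms of isotropic constants. By the theorem of Klartag and Lehec \cite{KL}, that bound has no logarithmic loss. These two results are the only deep inputs to the proof.

Third, we bound the height of $F$ by comparing it with the determinants of the dense sublattices (Section \ref{sec:heights}). If $W$ contained an integral vector that is not a relation of $(\lambda,\tau)$, then the minimal polynomial of $\lambda$ would divide all maximal minors of $F$. The height bound would then give $M(\lambda)\le T^m$. This is the only place where the Mahler measure of $\lambda$ enters.

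Section \ref{sec:complements} contains two further consequences: a height bound for the overlap curves themselves, and a version for contraction ratios that are different powers of $\lambda$. We do not treat multiplicatively independent ratios, and we do not claim that the rate $1/M(\lambda)$ in Theorem \ref{thm:three} is optimal.

\textbf{Notations and conventions.} \textit{Polynomials.} The Mahler measure of a non-zero $g\in\R[x]$ is $M(g)=\exp\int_0^1\log|g(e^{2\pi it})|\,dt$, and the zero polynomial has Mahler measure $0$. The Mahler measure is multiplicative. It is at least the absolute value of the leading coefficient, and at most the euclidean norm $\|g\|$ of the coefficients. In particular, $M(g)\le M(g')$ if $g$ divides $g'\ne0$ in $\Z[x]$. Greatest common divisors are taken in the factorial ring $\Z[x]$.

\textit{Modules.} The degree of a vector of polynomials is the largest degree of a component. For a subgroup $\Lambda\subseteq\Z[x]^m$, we write $\Lambda_n$ for the group of its elements of degree less than $n$, regarded as a sublattice of $\Z^{mn}$. The rank of a $\Z[x]$-module is the dimension of its $\Q(x)$-span. The symbol $\rk$ is reserved for ranks over $\Z$.

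\textit{Lattices.} A lattice $L$ is a discrete subgroup of a finite-dimensional euclidean space, and $\det L$ is its covolume in its real span. The zero lattice has determinant $1$. A sublattice is any subgroup. A sublattice $G$ is primitive if $L/G$ is torsion-free. In that case we identify $L/G$ with the orthogonal projection of $L$ to $G^\perp$. All logarithms are natural.

\section{Preliminaries on Lattices}\label{sec:lattices}

\subsection{Dense sublattices and sparse quotients}

We use three standard facts (see \cite{St,Gr}). A lattice has only finitely many sublattices with determinant below a given bound. For a primitive sublattice $G\subseteq L$,
\begin{equation}\label{eq:mult}
\det L=\det G\cdot\det(L/G).
\end{equation}
For any two sublattices $G,G'\subseteq L$,
\begin{equation}\label{eq:submod}
\det(G\cap G')\cdot\det(G+G')\le\det G\cdot\det G'.
\end{equation}

Let $T\ge1$. We call $L$ \emph{$T$-sparse} if $\det G\ge T^{\rk G}$ for every sublattice $G\subseteq L$. A $1$-sparse lattice of determinant $1$ is called \emph{stable}. The next lemma contains all that we need about the Harder--Narasimhan filtration.

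\begin{lemma}\label{lem:HN}
One can attach to every lattice $L$ a primitive sublattice $L^T$ such that
\begin{enumerate}
\item[(a)] $\det L^T\le T^{\rk L^T}$;
\item[(b)] $L/L^T$ is $T$-sparse;
\item[(c)] every norm-preserving homomorphism $K\to L$ maps $K^T$ into $L^T$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\delta(G)=T^{-\rk G}\det G$. By \eqref{eq:submod},
\begin{equation}\label{eq:delta}
\delta(G\cap G')\,\delta(G+G')\le\delta(G)\,\delta(G').
\end{equation}
The function $\delta$ attains its minimum on the sublattices of $L$. By \eqref{eq:delta}, the sum of two minimizers is a minimizer. Let $L^T$ be the largest one. It is primitive, since a proper overlattice of finite index would have smaller $\delta$.

Part (a) is the inequality $\delta(L^T)\le\delta(0)=1$. If $G$ is a sublattice of $L/L^T$ with preimage $\widetilde G$ in $L$, then $\delta(G)=\delta(\widetilde G)/\delta(L^T)\ge1$ by \eqref{eq:mult}. This proves (b).

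For (c), we may assume $K\subseteq L$. Since $K^T\cap L^T$ is a sublattice of $K$, we have $\delta(K^T\cap L^T)\ge\delta(K^T)$. Now \eqref{eq:delta} gives $\delta(K^T+L^T)\le\delta(L^T)$. Thus $K^T+L^T$ is a minimizer in $L$ and is contained in $L^T$.
\end{proof}

\subsection{Theta series}

Regev and Stephens-Davidowitz \cite[Section 6.1]{RSD}, following a strategy of Shapira and Weiss \cite{SW}, proved that the covering radius of a stable lattice of rank $k$ is at most an absolute constant times $\mathcal L_k\sqrt k$. Here $\mathcal L_k$ is the supremum of the isotropic constants of symmetric convex bodies of dimension at most $k$. Klartag and Lehec \cite{KL} solved Bourgain's slicing problem by showing that $\sup_k\mathcal L_k<\infty$. Together, these results give the following statement.

\begin{theorem}[\cite{RSD,KL}]\label{thm:cover}
There is an absolute constant $C_0\ge1$ such that every point in the real span of a stable lattice of rank $k$ lies within distance $C_0\sqrt k$ of the lattice.
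\end{theorem}

From now on, we put $c=2\pi C_0$. For a discrete set $A$ and $s>0$, write
\[
\rho_s(A)=\sum_{v\in A}e^{-\pi\|v\|^2/s^2}.
\]
We pass from the covering radius to $\rho_s$ by Poisson summation, in the manner of Banaszczyk \cite{Ban}. Relations between these two quantities are also studied in \cite{DR}.

\begin{lemma}\label{lem:theta}
If $L$ is $T$-sparse, then $\log\rho_s(L)\le\pi C_0^2\,(s/T)^2\rk L$ for all $s>0$.
\end{lemma}

\begin{proof}
Suppose first that $T=1$ and that $L$ is stable of rank $k\geq 1$. Its dual $L^*$ is also stable, because $\det G=\det(L\cap G^\perp)/\det L$ for every primitive $G\subseteq L^*$. The Voronoi cell of $L^*$ has volume $1$. By Theorem \ref{thm:cover}, each point $u$ of this cell satisfies $\|u\|\le C_0\sqrt k$. Pairing $y$ with $-y$, we obtain
\[
\rho_{1/s}(L^*+u)
=e^{-\pi s^2\|u\|^2}\sum_{y\in L^*}e^{-\pi s^2\|y\|^2}\cosh(2\pi s^2\langle y,u\rangle)
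\ge e^{-\pi C_0^2s^2k}\rho_{1/s}(L^*).
\]
The integral of the left-hand side over the cell is $\int_{\R^k}e^{-\pi s^2\|u\|^2}du=s^{-k}$. Poisson summation therefore gives
\[
\rho_s(L)=s^k\rho_{1/s}(L^*)\le e^{\pi C_0^2s^2k}.
\]

In general, we use induction on the rank, the case $L=0$ being trivial. Choose a non-zero sublattice $G\subseteq L$ for which $T_1=(\det G)^{1/\rk G}$ is minimal. Then $G$ is primitive, $T_1\ge T$, and $T_1^{-1}G$ is stable. By the first case,
\[
\log\rho_s(G)=\log\rho_{s/T_1}(T_1^{-1}G)\le\pi C_0^2\,(s/T)^2\rk G.
\]
By \eqref{eq:mult} and the minimality of $T_1$, the quotient $L/G$ is $T_1$-sparse, hence $T$-sparse. Poisson summation shows that $\rho_s(G+u)\le\rho_s(G)$ for every $u$ in the span of $G$. Summing over the cosets of $G$, we get $\rho_s(L)\le\rho_s(G)\rho_s(L/G)$. The induction hypothesis for $L/G$ finishes the proof.
\end{proof}

\subsection{Short vectors and entropy}

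\begin{lemma}\label{lem:count}
Let $N\ge1$ and $r>0$. A $T$-sparse lattice of rank at most $N$ has at most $\exp(cr\sqrt N/T)$ vectors of norm at most $r$.
\end{lemma}

\begin{proof}
The number of these vectors in a lattice $L$ is at most $e^{\pi r^2/s^2}\rho_s(L)$. Apply Lemma \ref{lem:theta} with $s^2=rT/(C_0\sqrt N)$.
\end{proof}

This count would already answer the Question. For independent digits, we gain a second factor $1/T$ by using Bhattacharyya coefficients, as is customary in coding theory \cite{Gal}.

\begin{lemma}\label{lem:entropy}
Let $G\subseteq L\subseteq\Z^{mn}$ be lattices such that $G$ is primitive in $L$ and $L/G$ is $T$-sparse. Let $X=(\xi_0,\dots,\xi_{n-1})$, where the $\xi_j$ are independent and each takes its values in a subset of $\Z^m$ of diameter at most $D$. Then
\[
H(X\bmod G)\le H(X\bmod L)+c^2mnD^2/T^2.
\]
\end{lemma}

\begin{proof}
Let $q$ be the law of $Y=X\bmod G$ on the group $\Z^{mn}/G$. For $v\in L/G$, set
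\[
B(v)=\sum_y\sqrt{q(y)\,q(y+v)}.
\]
The inequality $\sum a_v\le(\sum\sqrt{a_v})^2$ and Jensen's inequality give
\begin{equation}\label{eq:bhat}
\begin{split}
H(X\bmod G)-H(X\bmod L)
&=\E\log\sum_{v\in L/G}\frac{q(Y+v)}{q(Y)}\\
&\le2\,\E\log\sum_{v\in L/G}\sqrt{\frac{q(Y+v)}{q(Y)}}
\le2\log\sum_{v\in L/G}B(v).
\end{split}
\end{equation}

Fix $v$ and regard it as a vector in $G^\perp$. The function $\ell(y)=\langle v,y-\E X\rangle$ is well defined on $\Z^{mn}/G$, and it satisfies $\ell(y+v)=\ell(y)+\|v\|^2$. Write $v=(v_0,\dots,v_{n-1})$ with $v_j\in\R^m$. Then $\ell(Y)$ is a sum of independent centered variables, the $j$-th of which ranges in an interval of length at most $D\|v_j\|$. Hoeffding's lemma \cite{Hoe} yields
\[
\E\,e^{t\ell(Y)}\le e^{t^2D^2\|v\|^2/8}\qquad(t\in\R).
\]
By the Cauchy--Schwarz inequality,
\[
B(v)=e^{-t\|v\|^2/2}\sum_y\sqrt{q(y)e^{-t\ell(y)}}\,\sqrt{q(y+v)e^{t\ell(y+v)}}
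\le e^{-t\|v\|^2/2+t^2D^2\|v\|^2/8}.
\]
The choice $t=2/D^2$ gives $B(v)\le e^{-\|v\|^2/(2D^2)}$. Hence the right-hand side of \eqref{eq:bhat} is at most $2\log\rho_s(L/G)$ with $s^2=2\pi D^2$. By Lemma \ref{lem:theta}, this is at most $4\pi^2C_0^2mnD^2/T^2$.
\end{proof}

\section{Heights of Modules}\label{sec:heights}

Let $W\subseteq\Q(x)^m$ be a subspace of dimension $w\ge1$. Its Pl\"ucker coordinates $\Delta_I$ are indexed by the subsets $I\subseteq\{1,\dots,m\}$ with $w$ elements. We scale them so that they lie in $\Z[x]$ and have greatest common divisor $1$. This determines them up to a common sign, and $M(W)=\max_IM(\Delta_I)$.

Let $F\subseteq\Z[x]^m$ be a submodule that spans $W$. For any $v_1,\dots,v_w\in F$, the maximal minors of the matrix $(v_1,\dots,v_w)$ are $g\Delta_I$ for a single $g\in\Q(x)$. The coprimality of the $\Delta_I$ forces $g\in\Z[x]$. Let $g_F$ be the greatest common divisor of all polynomials $g$ that arise in this way. We define the height of $F$ by
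\[
M(F)=M(g_F)\,M(W).
\]
Both factors are at least $1$. If $F$ is the zero module, we put $g_F=1$ and $M(F)=M(W)=1$.

The factor $g_F$ records the values of $\lambda$ at which $F$ and $W$ may specialize differently.

\begin{lemma}\label{lem:saturate}
If $F\subseteq\Lambda(\lambda,\tau)$ and $M(g_F)<M(\lambda)$, then $(\lambda,\tau)\in Z(W)$.
\end{lemma}

\begin{proof}
We may assume $w\ge1$. There are $v_1,\dots,v_w\in F$ whose polynomial $g$ does not vanish at $\lambda$. This is clear if $\lambda$ is transcendental. If $\lambda$ is algebraic and there were no such vectors, its minimal polynomial would divide $g_F$, contrary to $M(g_F)<M(\lambda)$. By coprimality, we also have $\Delta_I(\lambda)\ne0$ for some $I$.

Let $P\in W\cap\Z[x]^m$. By Cramer's rule, $g\Delta_IP$ is a $\Z[x]$-linear combination of $v_1,\dots,v_w$. It is therefore a relation of $(\lambda,\tau)$. As $g(\lambda)\Delta_I(\lambda)\ne0$, so is $P$.
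\end{proof}

We now bound determinants from below in terms of heights, beginning with a single coordinate.

\begin{lemma}\label{lem:principal}
Let $g\in\Z[x]$ be non-zero and let $L$ be a finitely generated subgroup of $g\Z[x]$. Then $\det L\ge M(g)^{\rk L}$.
\end{lemma}

\begin{proof}
Choose a $\Z$-basis $b_1,\dots,b_k$ of $L$ with strictly increasing degrees. For any real numbers $a_1,\dots,a_{i-1}$, we have $b_i-\sum_{j<i}a_jb_j=gQ$, where the leading coefficient of $Q\in\R[x]$ is a non-zero integer. Hence
\[
\|gQ\|\ge M(g)M(Q)\ge M(g).
\]
So every Gram--Schmidt vector of the basis has norm at least $M(g)$. The determinant is the product of these norms.
\end{proof}

\begin{lemma}\label{lem:det}
Let $F\subseteq\Z[x]^m$ be a submodule of rank $w\ge1$ and let $L$ be a sublattice of $F_n$. Then $\rk L\le wn$. If moreover $\rk L\ge wn-e$ with $0\le e\le n$, then $\det L\ge M(F)^{n-e}$.
\end{lemma}

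\begin{proof}
Choose $I$ with $M(\Delta_I)=M(W)$, and let $\pi\colon\Z[x]^m\to\Z[x]^w$ be the projection to the coordinates in $I$. It is injective on $F$ because $\Delta_I\ne0$. Thus $K=\pi(L)$ is a sublattice of $\Z^{wn}$ of the same rank as $L$, which proves the first assertion. As $\pi$ is an orthogonal projection, we also have $\det L\ge\det K$.

For $0\le i\le w$, let $E^i\subseteq\Z[x]^w$ consist of the vectors whose last $w-i$ coordinates vanish. For $i\ge1$, the $i$-th coordinates of the elements of $\pi(F)\cap E^i$ form an ideal $\mathfrak a_i$ of $\Z[x]$. It is non-zero, since $\pi(F)$ has rank $w$. Let $g_i$ be the greatest common divisor of its elements. The $i$-th coordinates of the elements of $K\cap E^i$ form a lattice $K^i\subseteq g_i\Z[x]$.

Taking the $i$-th coordinate defines an isomorphism
\[
(K\cap E^i)/(K\cap E^{i-1})\longrightarrow K^i,
\]
whose real-linear extension does not increase norms. By \eqref{eq:mult}, it follows that $\det K\ge\prod_i\det K^i$. Each $K^i$ has rank at most $n$, and these ranks add up to at least $wn-e$. So each of them is at least $n-e$. Lemma \ref{lem:principal} now gives
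\begin{equation}\label{eq:detlower}
\det L\ge M(g_1\cdots g_w)^{n-e}.
\end{equation}

Finally, take any $a_i\in\mathfrak a_i$ for $1\le i\le w$. There are $w$ elements of $F$ whose images under $\pi$ form a triangular matrix with diagonal entries $a_1,\dots,a_w$. Hence $g_F\Delta_I$ divides $a_1\cdots a_w$. Comparing valuations at each prime element of $\Z[x]$, we see that the greatest common divisor of all these products is $g_1\cdots g_w$. Therefore
\[
M(F)=M(g_F\Delta_I)\le M(g_1\cdots g_w),
\]
and the lemma follows from \eqref{eq:detlower}.
\end{proof}

\section{Proof of Theorems \ref{thm:three} and \ref{thm:main}}\label{sec:proof}

Throughout this section, $X_n$ denotes the random vector $\sum_{j<n}\xi_jx^j\in\Z[x]^m$.

\subsection{Reductions}

Both theorems follow from a statement about arbitrary submodules of $\Z[x]^m$.

\begin{proposition}\label{prop:module}
Let $\Lambda\subseteq\Z[x]^m$ be a submodule and let $T\ge1$. There is a submodule $F\subseteq\Lambda$, depending only on $\Lambda$ and $T$, such that
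\begin{enumerate}
\item[(a)] $M(F)\le T^w$, where $w$ is the rank of $F$;
\item[(b)] for all $n\ge1$ and $r>0$, the elements of $\Lambda_n$ of norm at most $r$ fall into at most $\exp(cr\sqrt{mn}/T)$ classes modulo $F$;
\item[(c)] $H(X_n\bmod F)\le H(X_n\bmod\Lambda)+c^2mnD^2/T^2$ for all $n\ge1$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}, assuming Proposition \ref{prop:module}]
Apply the proposition to $\Lambda=\Lambda(\lambda,\tau)$, and let $W$ be the $\Q(x)$-span of $F$. Then $M(W)\le T^w$ and
\[
M(g_F)\le T^w\le T^m<M(\lambda).
\]
Lemma \ref{lem:saturate} shows that $(\lambda,\tau)\in Z(W)$, which proves (a). Part (b) holds because $F\subseteq W$.

The value $X_n(\lambda)\cdot\tau$ and the class $X_n\bmod\Lambda$ determine each other. Every element of $F$ is a relation of every point of $Z(W)$. Hence $X_n\bmod F$ determines the restriction of our random function to $Z(W)$. Dividing Proposition \ref{prop:module} (c) by $n$ and letting $n\to\infty$, we obtain the upper bound in (c). The lower bound follows from $(\lambda,\tau)\in Z(W)$.
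\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:three}, assuming Theorem \ref{thm:main}]
The inequality $h(\lambda,\tau)\le h^*(\lambda,\tau)$ is immediate from the definitions.

For the other one, take $m=2$ and the digits $0,e_1,e_2$ with law $p$, so that $D=\sqrt2$. Since $\lambda\in(0,1)$, we have $M(\lambda)\ge\lambda^{-1}>1$. Let $1\le T<M(\lambda)^{1/2}$ and apply Theorem \ref{thm:main} to the point $(\lambda,(1,\tau))$. We claim that the resulting subspace satisfies
\begin{equation}\label{eq:claim}
h^*(\lambda,\tau)\le h(Z(W)).
\end{equation}

The vector $(1,0)$ is not a relation, so $\dim W\le1$. If $W=0$, then $Z(W)$ is the whole parameter space. In this case $h(Z(W))=H(p)$ and \eqref{eq:claim} holds.

Otherwise, $W\cap\Z[x]^2$ is generated by a pair $(P,Q)$ of coprime polynomials, and $P(\lambda)+\tau Q(\lambda)=0$. Coprimality forces $Q(\lambda)\ne0$. The graph $\gamma$ of $-P/Q$ over $(0,1)$ thus contains $(\lambda,\tau)$. Each point $(\lambda',\tau')\in\gamma$ gives a point $(\lambda',(1,\tau'))$ of $Z(W)$, so that $h(\gamma)\le h(Z(W))$. If $h(\gamma)=H(p)$, this proves \eqref{eq:claim}.

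If $h(\gamma)<H(p)$, then two different strings of digits of the same length define the same function on $\gamma$. Their difference is a non-zero pair $(P',Q')$ of polynomials with coefficients in $\{-1,0,1\}$ and $P'Q=PQ'$. It follows that $Q'\ne0$ and $-P/Q=-P'/Q'$. So $\gamma$ is an overlap curve, and \eqref{eq:claim} holds again.

By \eqref{eq:claim} and Theorem \ref{thm:main} (c), we have $h^*(\lambda,\tau)-h(\lambda,\tau)\le4c^2/T^2$. Letting $T$ tend to $M(\lambda)^{1/2}$, we obtain the asserted inequality with $C=4c^2$.

Finally, let $M=(C+1)/\varepsilon$ and assume the hypotheses of the Question. Since $H(p)=\log3\ge b$, they imply $h^*(\lambda,\tau)\ge b-M^{-1}$. Consequently,
\[
\frac{C}{M(\lambda)}\ge h^*(\lambda,\tau)-h(\lambda,\tau)\ge\varepsilon-\frac1M=\frac CM,
\]
which means that $M(\lambda)\le M$.
\end{proof}

\subsection{Construction of the submodule}

It remains to prove Proposition \ref{prop:module}. With the notation of Lemma \ref{lem:HN}, put
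\[
L(n)=(\Lambda_n)^T\qquad(n\ge1).
\]
The inclusion $\Lambda_n\to\Lambda_{n+1}$ preserves norms, and so does multiplication by $x$ from $\Lambda_n$ to $\Lambda_{n+1}$. Lemma \ref{lem:HN} (c) therefore gives
\begin{equation}\label{eq:shift}
L(n)+x\,L(n)\subseteq L(n+1).
\end{equation}
Hence
\[
F=\bigcup_{n\ge1}L(n)
\]
is a $\Z[x]$-submodule of $\Lambda$.

By Lemma \ref{lem:HN} (b), the quotient $\Lambda_n/L(n)$ is $T$-sparse, and its rank is at most $mn$. An element of $\Lambda_n$ of norm at most $r$ projects to a vector of norm at most $r$ in this quotient. Elements with the same projection are congruent modulo $F$. So Lemma \ref{lem:count} proves Proposition \ref{prop:module} (b).

Similarly, Lemma \ref{lem:entropy} gives
\[
H(X_n\bmod F)\le H(X_n\bmod L(n))\le H(X_n\bmod\Lambda_n)+c^2mnD^2/T^2.
\]
Two values of $X_n$ are congruent modulo $\Lambda_n$ exactly when they are congruent modulo $\Lambda$. This proves Proposition \ref{prop:module} (c).

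\subsection{The height bound}

Proposition \ref{prop:module} (a) is trivial if $F=0$, so assume that $F$ has rank $w\ge1$. Choose $v_1,\dots,v_w\in F$ that are linearly independent over $\Q(x)$. They all lie in $L(a)$ for some $a\geq 1$. Let $n\ge wa$. By \eqref{eq:shift}, the lattice $L(n)$ contains the vectors
\[
x^jv_i\qquad(1\le i\le w,\ 0\le j\le n-a),
\]
and these are linearly independent over $\Z$. Thus $\rk L(n)\ge wn-wa$.

As $L(n)\subseteq F_n$, we may apply Lemma \ref{lem:det} with $e=wa$. Together with Lemma \ref{lem:HN} (a), it yields
\[
M(F)^{n-wa}\le\det L(n)\le T^{\rk L(n)}\le T^{wn}.
\]
Taking $n$-th roots and letting $n\to\infty$, we find $M(F)\le T^w$. We have no control over the integer $a$, but it disappears in the limit. This completes the proof of Proposition \ref{prop:module}, and hence of Theorems \ref{thm:three} and \ref{thm:main}. \qed

\section{Further Consequences and Examples}\label{sec:complements}

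The bound on $M(W)$ in Theorem \ref{thm:main} was not needed for Theorem \ref{thm:three}. It shows that the curves along which the entropy of \eqref{eq:three} drops by a fixed amount have bounded height themselves.

\begin{proposition}\label{prop:curves}
Let $P,Q\in\Z[x]$ be coprime with $Q\ne0$, and let $\gamma$ be the graph of $-P/Q$ over $(0,1)$. For the system \eqref{eq:three} and $C=4c^2$,
\[
h(\gamma)\ge H(p)-\frac{C}{\max\{M(P),M(Q)\}^2}.
\]
\end{proposition}

\begin{proof}
Put $B=\max\{M(P),M(Q)\}$. As $C>\log3$, we may assume $B>1$. Choose $(\lambda,\tau)\in\gamma$ with $\lambda$ transcendental, and apply Theorem \ref{thm:main} to $(\lambda,(1,\tau))$ with $1\le T<B$. The relations of this point are the multiples of $(P,Q)$. So $W$ is either zero or the line spanned by $(P,Q)$. That line has height $B>T$, whence $W=0$. Therefore
\[
h(\gamma)\ge h(\lambda,\tau)\ge H(p)-C/T^2,
\]
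and we let $T$ tend to $B$.
\end{proof}

Part (b) of Theorem \ref{thm:main} involves no randomness. It therefore applies to dependent digits and to some inhomogeneous systems. Fix integers $1\le a_1,\dots,a_m\le A$ and consider the maps
\[
f_i(y)=\lambda^{a_i}y+\tau_i\qquad(1\le i\le m).
\]
A word $u=u_1\cdots u_n$ in the letters $1,\dots,m$ defines the map $f_u=f_{u_1}\circ\dots\circ f_{u_n}$. We say that two words \emph{agree on} a set $Z$ of parameters if they define the same map at every point of $Z$.

\begin{proposition}\label{prop:words}
Let $(\lambda,\tau)$, $T$ and $W$ be as in Theorem \ref{thm:main}. Any set of words of length $n$ that agree at $(\lambda,\tau)$ splits into at most $\exp(cn\sqrt{2mA}/T)$ sets of words that agree on $Z(W)$.
\end{proposition}

\begin{proof}
Write $a(u)=a_{u_1}+\dots+a_{u_n}$ and
\[
P_u=\sum_{j=1}^nx^{a(u_1\cdots u_{j-1})}e_{u_j},
\]
so that $f_u(y)=\lambda^{a(u)}y+P_u(\lambda)\cdot\tau$. The vector $P_u$ has degree less than $An$. Exactly $n$ of its coefficients equal $1$, and the others vanish.

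Suppose that $u$ and $u'$ agree at $(\lambda,\tau)$. Since $M(\lambda)>1$, the number $\lambda$ is neither zero nor a root of unity, so $a(u)=a(u')$. Moreover, $P_u-P_{u'}$ is a relation of norm at most $\sqrt{2n}$. Fix $u'$ and group the words $u$ according to the class of this relation modulo $W$. Words in the same group agree on $Z(W)$. By Theorem \ref{thm:main} (b), there are at most $\exp(c\sqrt{2n}\sqrt{mAn}/T)$ groups.
\end{proof}

Thus, on passing from $Z(W)$ to the point $(\lambda,\tau)$, the entropy of any random word of length $n$ decreases by at most $cn\sqrt{2mA}/T$. The same bound holds for the logarithm of the number of distinct compositions of length $n$.

We close with two examples, which show that the curves cannot be omitted from Theorem \ref{thm:three} and that the range of $T$ in Theorem \ref{thm:main} has the right order of magnitude.

\begin{example}\label{ex:line}
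Consider \eqref{eq:three} with uniform $p$ and $\tau=\lambda$. The pairs of digits $(\tau,0)$ and $(0,1)$ give the same value of $\xi_0+\xi_1\lambda$. By subadditivity,
\[
h(\lambda,\lambda)\le\tfrac12H(\xi_0+\xi_1\lambda)\le\log3-\tfrac19\log2
\]
for every $\lambda\in(0,1)$, however large $M(\lambda)$ is.
\end{example}

\begin{example}\label{ex:sharp}
Let $q\ge2$ be an integer, $\lambda=q^{-m}$ and $\tau=(1,q,\dots,q^{m-1})$. Then $M(\lambda)^{1/m}=q$. The vectors
\[
v_i=qe_i-e_{i+1}\quad(1\le i<m),\qquad v_m=qxe_m-e_1
\]
are relations. Their determinant is $q^mx-1$, so they span $\Q(x)^m$.

Let $W$ be any subspace with $(\lambda,\tau)\in Z(W)$. As $\tau\ne0$, it is a proper subspace and hence omits some $v_i$. The $2^{n-1}$ relations $\sum_{j<n-1}\epsilon_jx^jv_i$ with $\epsilon_j\in\{0,1\}$ are then pairwise incongruent modulo $W$. They have degree less than $n$ and norm at most $(q+1)\sqrt n$. If Theorem \ref{thm:main} (b) holds for $W$ and some $T$, we must therefore have
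\[
T\le\frac{c\sqrt m\,(q+1)}{\log2}.
\]
So the bound $M(\lambda)^{1/m}$ on $T$ is optimal up to a factor depending only on $m$.
\end{example}

\end{document}
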